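\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Limit laws for cylinder flows]{Weak law of large numbers and limit laws\\ for cylinder flows}
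\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every irrational rotation we construct a cylinder flow, with roof function taking values in $\{-1,0,1\}$, that is boundedly rationally ergodic and whose normalized Birkhoff sums converge in measure to the integral. More generally, the limit law of these sums can be prescribed arbitrarily. For real roof functions of class $C^r$, $C^\infty$ or $C^\omega$ and every rotation number, we determine all limit laws: either every law occurs, or only the multiples of $e^{-\cN^2/2}$ with $\cN$ standard normal, or no flow is ergodic. In particular, each class contains the roof function of a boundedly rationally ergodic flow as soon as it contains that of an ergodic one.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the limit laws of the Birkhoff sums of \emph{cylinder flows}. These are the skew products
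\[
\begin{array}{rcrcl}
F&:&\T\times G&\longrightarrow &\T\times G\\
 & & (x,y)    &\longmapsto     &(x+\al,y+\phi(x)),
\end{array}
\]
where $\T=\R/\Z$, $\al$ is irrational, $G$ is $\Z$ or $\R$, and $\phi:\T\to G$ is the \emph{roof function}. We will see that the limit can be a constant, even when $\phi$ is analytic.

The map $F$ preserves the Haar measure $\mu$ of the cylinder, which is infinite. Write $S_n\psi=\sum_{k<n}\psi\circ F^k$. By a theorem of J. Aaronson \cite[\S2.4]{Aa}, no sequence $(a_n)$ makes $S_n\psi/a_n$ converge almost everywhere to $\int\psi\,d\mu$ for all $\psi\in L^1(\mu)$. There are two standard substitutes. One is \emph{rational ergodicity}, a moment condition on the number of returns to a set, which we recall in Subsection \ref{sub lln} together with its stronger \emph{bounded} version. The other is convergence in distribution. Call a random variable $Y$ \emph{admissible} if it takes values in $[0,\infty)$ and is not almost surely zero. A conservative ergodic $F$ has \emph{limit law} $Y$ if $Y$ is admissible and there is a \emph{normalizing sequence} $a_n\to\infty$ such that
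\begin{equation}\label{eq limit law}
\frac{S_n\psi}{a_n}\ \Longrightarrow\ Y\int\psi\,d\mu
\end{equation}
for every $\psi\in L^1(\mu)$, in distribution under every probability $P\ll\mu$. When $Y=1$ this is convergence in measure on sets of finite measure, and we call it the \emph{weak law of large numbers}.

We are concerned with two questions, both taken from the work of P. Cirilo, Y. Lima and E. Pujals \cite{CLP}.
\begin{enumerate}[(i)]
\item How regular can the roof function of a rationally ergodic cylinder flow be?
\item Which limit laws occur?
\end{enumerate}

Most earlier work deals with $\phi=\ind_{[0,1/2)}-\ind_{[1/2,1)}$. For quadratic $\al$, Aaronson and M. Keane \cite{AK} proved that this flow is boundedly rationally ergodic, and A. Avila, D. Dolgopyat, E. Duryev and O. Sarig \cite{ADDS} found its limit law $\sqrt2e^{-\cN^2/2}$, where $\cN$ is a standard normal variable. Bounded rational ergodicity was extended to badly approximable $\al$ in \cite{ABN}, and to other step functions over quadratic $\al$ in \cite{ABC}. The main theorem of \cite{CLP} goes in another direction. When $\liminf q\|q\al\|=0$, it provides an unbounded $\phi:\T\to\Z$, lying in $L^p$ for all $p<\infty$, such that $F$ is ergodic. Under a further divisibility condition, valid for almost every $\al$, this $F$ is rationally ergodic along a subsequence of iterates. The final section of \cite{CLP} asks for examples with continuous, $C^1$ or $C^\infty$ roof functions.

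Smooth ergodic cylinder flows are well known \cite{BM,LV}. However, smoothness and ergodicity do not imply rational ergodicity, since such flows can be squashable \cite{ALV,Vo03}. We know of no earlier rationally ergodic example with a differentiable roof function. As for (ii), the closest result is due to Aaronson and B. Weiss \cite{AW}, who showed by cutting and stacking that every law on $(0,\infty)$ is the limit law of some infinite measure-preserving transformation. Their construction involves neither cylinder flows nor smoothness.

Our first result removes the arithmetic conditions, the subsequence and the unboundedness from the theorem of \cite{CLP}, and it prescribes the limit law.

\begin{theorem}\label{thm 1}
For every irrational $\al$ and every admissible $Y$ there is a measurable $\phi:\T\to\{-1,0,1\}$ whose cylinder flow $F$ on $\T\times\Z$ has the following properties.
\begin{itemize}
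\item[(a)] $F$ is conservative and ergodic, and it has limit law $Y$ with some normalizing sequence $(a_n)$.
\item[(b)] $F$ is rationally ergodic if and only if $\E Y^2<\infty$, and boundedly rationally ergodic if and only if $Y$ is bounded.
\item[(c)] $\limsup_n S_n\psi/a_n=\|Y\|_\infty\int\psi\,d\mu$ almost everywhere, for every nonzero $\psi\ge0$ in $L^1(\mu)$.
\end{itemize}
\end{theorem}

For $Y=1$, the averages $S_n\psi/a_n$ of a nonnegative $\psi$ converge to $\int\psi\,d\mu$ in measure, and their upper limit is $\int\psi\,d\mu$ almost everywhere.

Now take $G=\R$. Let $q$ run over the continuants of $\al$, let $q^+$ be the continuant that follows $q$, and put $\beta=\limsup(\log q^+)/q$. Given a regularity class $\cC$, the table below divides the irrational numbers into three types.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
class $\cC$& flexible & gaussian & trivial\\ \hline
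$C^r$, $r=0,1,2,\dots$ & $(q^+/q^r)\notin\ell^\infty$ & never & $(q^+/q^r)\in\ell^\infty$\\
$C^r$, $r>0$, $r\notin\Z$ & $(q^+/q^r)\notin\ell^\infty$ & $(q^+/q^r)\in\ell^\infty\setminus\ell^2$ & $(q^+/q^r)\in\ell^2$\\
$C^\infty$ & Liouville & never & not Liouville\\
$C^\omega$ (analytic) & $\beta=\infty$ & $0<\beta<\infty$ & $\beta=0$
\end{tabular}
\end{center}
\medskip

\begin{theorem}\label{thm 2}
Let $\al$ be irrational, let $\cC$ be one of these classes, and consider the cylinder flows on $\T\times\R$ with roof function in $\cC$.
\begin{itemize}
\item[(a)] If $\al$ is flexible, then for every admissible $Y$ one of them has the three properties of Theorem \ref{thm 1}.
\item[(b)] If $\al$ is gaussian, then one of them is boundedly rationally ergodic with limit law $\sqrt2e^{-\cN^2/2}$, and for $\cC=C^r$ so is every ergodic one. Up to a constant factor, no other limit law occurs.
\item[(c)] If $\al$ is trivial, then none of them is ergodic.
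\end{itemize}
\end{theorem}

This answers (i) and (ii) in each class and for each $\al$. Bounded rational ergodicity is possible exactly when ergodicity is, and the weak law of large numbers is possible exactly when $\al$ is flexible. Every $\al$ is flexible for $C^r$ if $r<1$. The numbers flexible for $C^1$ are those with $\liminf q\|q\al\|=0$, which is the hypothesis of \cite{CLP}. Part (c) is a classical Fourier computation (compare \cite{BM,LV}), included to show that nothing is left over.

As in \cite{CLP}, our roof functions are series of dilated coboundaries:
\begin{equation}\label{eq roof}
\phi=\sum_{j\ge1}\phi_j,\qquad \phi_j(x)=h_j(q_j(x+\al))-h_j(q_jx).
\end{equation}
There, every $h_j$ is the same two-valued function. Here the work lies in designing the $h_j$. Up to a time $n$ in a suitable range, the fiber coordinate behaves like $h_j(u)+h_{j+1}(v)$, where $u$ is equidistributed and $v$ sweeps an arc of length $n\|q_{j+1}\al\|$. The number of returns is about $n$ times the density of this sum at a typical point. For the weak law, the density must therefore be nearly constant on its support, for arcs of \emph{every} length. The difficulty is that the two summands are independent, and averaging translates of a uniform distribution usually destroys uniformity. We give the law of $h_j$ many generations of small holes, which $h_{j+1}$ fills one generation at a time. One abrupt transition remains, and we hide it at a random generation.

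Section \ref{sec prelim} collects the background. We build the roof functions in Section \ref{sec construction} and count the returns in Section \ref{sec counting}. Theorems \ref{thm 1} and \ref{thm 2}(a) are proved in Section \ref{sec ergodicity}, and the rest of Theorem \ref{thm 2} in Section \ref{sec gaussian}. Two auxiliary facts, on random walks and on continued fractions, are left to the appendices.

\begin{remark}
Passing from step coboundaries to smooth or analytic ones is a known technique, see D. Voln\'y \cite{Vo95}. Sums of coboundaries were also used by Z. Kosloff and Voln\'y \cite{KV} to obtain local limit theorems over arbitrary aperiodic ergodic systems.
\end{remark}

\section{Preliminaries}\label{sec prelim}

\subsection{General notation}
We write $\|x\|$ for the distance from $x$ to $\Z$, $e(x)=e^{2\pi\ii x}$, and $f\lesssim g$ if $f\le Cg$ for a constant $C$. Integrals, norms and densities on $G$ refer to counting or Lebesgue measure. Total variation and Lipschitz constant are denoted by $\Var$ and $\Lip$. For $r\notin\Z$, $C^r$ is the usual H\"older class. For a series (\ref{eq roof}) we put
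\[
H_j(x)=\sum_{i\le j}h_i(q_ix),\qquad \theta_j\equiv q_j\al\pmod 1,\quad|\theta_j|<\tfrac12 .
\]
A \emph{test function} is a compactly supported $\psi:\T\times G\to\R$ that is $1$-Lipschitz in each variable and satisfies $\|\psi\|_\infty,\|\psi\|_1\le1$. Every compactly supported Lipschitz function is a multiple of a test function.

\subsection{Continued fractions}
The \emph{continuants} of $\al$ are the denominators of its convergents. They grow at least exponentially, and each continuant $q$ satisfies \cite{Kh}
\begin{equation}\label{eq cf}
\frac1{2q^+}<\|q\al\|<\frac1{q^+},\qquad \|k\al\|\ge\|q\al\|\quad\text{for }0<|k|<q^+.
\end{equation}
The Denjoy--Koksma inequality \cite{He} states that $|\sum_{k<q}f(x+k\al)-q\int f|\le\Var f$ for every $x\in\T$ and every continuant $q$.

\subsection{Birkhoff sums}
Adding a \emph{coboundary} $w(x+\al)-w(x)$ to $\phi$, where $w:\T\to G$ is measurable, replaces $F$ by its conjugate under $(x,y)\mapsto(x,y+w(x))$. This preserves properties (a)--(c) of Theorem \ref{thm 1}. If $\phi$ is a coboundary, or is integrable with nonzero mean, then $F$ is not ergodic.

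We need two averaging estimates, one in time and one in space.

\begin{lemma}\label{lem time}
Let $\psi$ be a test function, let $H:\T\to G$ have bounded variation, and put $\Psi(z)=\int_\T\psi(x',z+H(x'))\,dx'$. For every continuant $q$, every $x\in\T$ and all $z_0,\dots,z_n\in G$,
\begin{multline*}
\Big|\frac1n\sum_{k<n}\big[\psi(x+k\al,z_k+H(x+k\al))-\Psi(z_k)\big]\Big|\\
\le\frac{1+\Var H}{q}+\frac{2q}{n}\Big(1+\sum_{k<n}|z_{k+1}-z_k|\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Cut the sum into blocks of $q$ terms. The incomplete block contributes at most $2q$. In a complete block, replace $z_k$ by its first value $z$, at a cost of at most $2q$ times the variation of $(z_k)$ in the block. Then apply the Denjoy--Koksma inequality to $x'\mapsto\psi(x',z+H(x'))$.
\end{proof}

\begin{lemma}\label{lem space}
Let $f:\T^2\to\R$ be a bounded Borel function with $|f(x,v)-f(x',v)|\le\sum_l|g_l(x)-g_l(x')|$ for finitely many functions $g_l$ on $[0,1)$. For every integer $q\ge1$,
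\[
\Big|\int f(x,qx)\,dx-\iint f(x,v)\,dx\,dv\Big|\le\frac1q\sum_l\Var g_l .
\]
\end{lemma}

\begin{proof}
On each interval $I=[k/q,(k+1)/q)$, replace $f(x,qx)$ by the mean of $f(x',qx)$ over $x'\in I$. This turns the first integral into the second.
\end{proof}

\subsection{Law of large numbers}\label{sub lln}

\begin{definition}[see \cite{Aa,Aa79}]
A conservative ergodic $F$ is \emph{rationally ergodic} if there is a set $A$ with $0<\mu(A)<\infty$ such that
\begin{equation}\label{eq renyi}
\|S_n\ind_A\|_{L^p(A)}\lesssim\|S_n\ind_A\|_{L^1(A)}\quad\text{for all }n\ge1
\end{equation}
with $p=2$. It is \emph{boundedly rationally ergodic} if this holds with $p=\infty$.
\end{definition}

A \emph{law of large numbers}, in the sense of \cite{Aa,CLP}, is a function that recovers $\mu(A)$ from the sequence $(\ind_A\circ F^k)_{k\ge0}$ almost everywhere, for every $A$. For $Y=1$, Theorem \ref{thm 1}(c) gives the explicit one $(x_k)\mapsto\limsup a_n^{-1}\sum_{k<n}x_k$.

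Suppose that $X_n\Rightarrow Y$ and $c_nX_n\Rightarrow Y'$, where $c_n>0$ and $Y,Y'$ are admissible. Then $(c_n)$ accumulates neither at $0$ nor at $\infty$, so $Y'$ is distributed as a positive multiple of $Y$. We call this \emph{convergence of types}. It shows that a limit law is unique up to a constant factor.

\begin{lemma}\label{lem criterion}
Let $Y$ be admissible and $a_n\to\infty$. Suppose that (\ref{eq limit law}) holds for all test functions $\psi$ and all $P$ with compactly supported Lipschitz density. Then $F$ is conservative and ergodic, and it has limit law $Y$.
\end{lemma}

\begin{proof}
By approximation, the hypothesis holds for all $P\ll\mu$. Fix a nonzero test function $\psi_0\ge0$. There is no set of positive measure on which $S_n\psi_0/a_n\to0$ in measure. Hence $S_n\psi_0\to\infty$ almost everywhere, and $F$ is conservative. By Hopf's theorem \cite[\S2.2]{Aa}, for $\psi\in L^1$ the ratio $S_n\psi/S_n\psi_0$ converges almost everywhere to a function $\psi^*$ with $\int_B\psi=\int_B\psi^*\psi_0$ for all invariant sets $B$.

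If $\psi$ is a test function with zero integral, then $S_n\psi/a_n\to0$ in measure. So $S_n\psi_0/a_n\to0$ in measure on $\{\psi^*\ne0\}$, and this set is null. Thus $\int_B\psi=0$ for all such $\psi$, which makes $\ind_B$ constant. Therefore $F$ is ergodic, and Hopf's theorem extends (\ref{eq limit law}) from $\psi_0$ to all of $L^1$.
\end{proof}

\begin{lemma}\label{lem moments}
Let $F$ have limit law $Y$ with normalizing sequence $(a_n)$, and let $p\in\{2,\infty\}$ and $0<\mu(A)<\infty$. Then (\ref{eq renyi}) is equivalent to $\|S_n\ind_A\|_{L^p(A)}\lesssim a_n$, and it implies $Y\in L^p$.
\end{lemma}

\begin{proof}
Fatou's lemma gives $a_n\lesssim\|S_n\ind_A\|_{L^1(A)}$, so the stated bound implies (\ref{eq renyi}). Conversely, assume (\ref{eq renyi}). By the Paley--Zygmund inequality, $S_n\ind_A$ exceeds half of its mean over $A$ on a fixed proportion of $A$. Since $S_n\ind_A/a_n$ is tight, this mean is $O(a_n)$, and the bound follows. Another use of Fatou's lemma gives $Y\in L^p$.
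\end{proof}

\section{Construction of the roof function}\label{sec construction}

Fix an admissible $Y$. We treat $G=\Z$ and $G=\R$ together. The functions $h_j$ will not depend on $\al$, which enters only in Subsection \ref{sub frequencies}.

Let $\Gamma(K)$ be the set of $1$-Lipschitz functions $\gamma:G\to\R$ supported in $[-K,K]$ with $\|\gamma\|_\infty,\|\gamma\|_1\le1$. For $t\ne0$ and $(u,v)\in\T^2$, put
\[
\Phi_{j,t}\gamma(u,v)=\frac1t\int_0^t\!\int_\T\gamma\big(h_j(u')+h_{j+1}(v+s)-h_j(u)-h_{j+1}(v)\big)\,du'\,ds .
\]
This will be our model for $S_n\psi/n$.

\begin{proposition}\label{prop blocks}
There are nonnegative functions $h_j:\T\to G$ with $h_1=0$, numbers $\ell_j\to\infty$ with $\sum_{i<j}\sup h_i=o(\ell_j)$, and bounded functions $\sigma_j:\R\setminus\{0\}\to(0,\infty)$ as follows. The $h_j$ are step functions if $G=\Z$ and trigonometric polynomials if $G=\R$. For every $\eta\in\R$ and all sequences $t_j\ne0$ and $\gamma_j\in\Gamma(\ell_j)$ with $\int\gamma_j=\eta$, the functions $f_j=\sigma_j(t_j)\Phi_{j,t_j}\gamma_j$ satisfy:
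\begin{itemize}
\item[(a)] $f_j\Rightarrow\eta Y$ under the Lebesgue measure of $\T^2$;
\item[(b)] if $\gamma_j\ge0$ and $\eta>0$, then
\[
\limsup_j\|f_j\|_2\le\eta\|Y\|_2\quad\text{and}\quad\limsup_j\,\sup_{\T^2}f_j\le\eta\|Y\|_\infty .
\]
\end{itemize}
\end{proposition}

Since the sequences are arbitrary, (a) and (b) are uniform in $t_j$ and $\gamma_j$.

\subsection{The law of $h_j$}

Let $y$ be the quantile function of $Y$, with $y(0)=0$. For $1\le i\le j$ choose a rational number $y_{j,i}$ with $0<y_{j,i}-y(\frac{i-1}j)<\frac1j$. Choose increasing positive integers $\tau_j$ such that all the numbers $\tau_j/(jy_{j,i})$ are integers not smaller than $j$, and let $D_j$ be their sum over $i$. Divide $\{0,\dots,D_j-1\}$ into consecutive intervals of these lengths, and let the probability vector $p_j$ be equal to $y_{j,i}/\tau_j$ on the $i$-th one. Since $p_j\le j^{-2}$,
\begin{equation}\label{eq p shift}
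\|p_j(\cdot+1)-p_j\|_1\le2/j .
\end{equation}
If $Z$ has law $p_j$, then $Y_j=\tau_jp_j(Z)$ is distributed as $y_{j,i}$ with $i$ uniform. Hence
\begin{equation}\label{eq Yj}
Y_j\Rightarrow Y,\qquad\|Y_j\|_p\le\|Y\|_p+1/j\quad(p=2,\infty).
\end{equation}

Put $M_j=j+1$, $\vartheta_j=1-1/M_j$ and $B_j=jD_j$. Let $L_j\ge1$ be the integer with
\begin{equation}\label{eq L}
\vartheta_j<B_jM_j\vartheta_j^{L_j}\,\tau_{j+1}/\tau_j\le1,
\end{equation}
and set
\[
R_j=jL_j,\qquad Q_j=M_j^{R_j},\qquad\ell_1=1,\qquad\ell_{j+1}=\ell_jQ_jB_j .
\]
Let $C_j$ be the set of integers in $[0,Q_j)$ whose $R_j$ digits in base $M_j$ are all nonzero. For $j\ge2$, the function $h_j$ will be distributed as
\[
X_j=U+\ell_j(c+Q_jZ),
\]
where $U,c,Z$ are independent, $U$ is uniform in $[0,\ell_j)\cap G$, $c$ is uniform in $C_j$, and $Z$ has law $p_j$. We have $0\le X_j\le\ell_{j+1}/j$. These upper bounds at least double at each step, which will give $\sum_{i<j}\sup h_i=o(\ell_j)$.

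Let $\rho_j$ be the density of $X_j$. The sum of $U$ and $\ell_j$ times the lowest digit of $c$ is uniform in an interval of length $j\ell_j$. Therefore
\begin{equation}\label{eq rho shift}
\|\rho_j(\cdot+z)-\rho_j\|_1\le2/j\quad\text{for }z\in G,\ |z|\le\ell_j .
\end{equation}
The same bound holds for any average of translates of $\rho_j$.

\subsection{Revealing $X_{j+1}$ slowly}

Fix $j$. We drop the index $j$ and use primes for $j+1$. Take $X$ and $X'$ independent, and let $W=X+X'$. Splitting $U'$ into three parts, we write
\[
X'=U_0+\ell(a+QT),\qquad T=b+B(c'+Q'Z').
\]
Here $U_0,a,b,c',Z'$ are independent, $U_0$ is uniform in $[0,\ell)\cap G$, and $a$ and $b$ are uniform integers in $[0,Q)$ and $[0,B)$. We regard $c'$ as the first term of a uniformly random ordering of $C'$; note that $\#C'\ge M$. Let $J$ be uniform in $\{1,\dots,R\}$ and independent of everything else.

We now reveal $X'$ in finitely many steps. Let $\F_i$, $0\le i\le N$, be the $\sigma$-algebra known after $i$ steps. We define at the same time deterministic numbers $\omega_i$, starting from $\omega_0=\ell QB\tau'\,\#C'$.

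\smallskip
\noindent{\bf Stage 1.} Reveal the terms of the ordering of $C'$ one at a time, from the last one backwards, until $M$ remain. When $k$ terms remain, $\omega_i=\ell QB\tau'k$.

\smallskip
\noindent{\bf Stage 2.} This stage has steps $s=1,\dots,R+L$, each of which multiplies $\omega_i$ by $\vartheta$. The value of $J$ is revealed in the first of them. Each step with $s\le J$ or $s>J+L$ reveals the lowest unknown digit of $a$ in base $M$. The steps with $J<s<J+L$ reveal nothing, and step $J+L$ reveals $T$.

\smallskip
\noindent{\bf Stage 3.} One last step reveals $U_0$ and leaves $\omega_i$ unchanged.

\smallskip
Let $m_i$ be the conditional density of $W$ given $\F_i$. It is an average of translates of $\rho$.

\begin{lemma}\label{lem filtration}
Uniformly in $i$, as $j\to\infty$,
\begin{itemize}
\item[(a)] $\E\|m_{i+1}-m_i\|_1\to0$;
\item[(b)] $\omega_im_i(W)\Rightarrow Y$;
\item[(c)] $\omega_i\|m_i\|_\infty\le\|Y\|_\infty+1/j$ and $\omega_i^2\|m_i\|_3^3\le(\|Y\|_2+1/j)^2$, for every outcome.
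\end{itemize}
\end{lemma}

\begin{proof}
Write $c+a=d+Q\kappa$ with $0\le d<Q$ and $\kappa\in\{0,1\}$, so that
\[
W=U_0+U+\ell\big(d+Q(\kappa+Z+T)\big).
\]
Let $\tilde W_i=U+\ell(d+QT)$ if $T$ is still unknown after $i$ steps, and let $\tilde W_i=U+\ell(d+Q(Z+T))$ otherwise. Denote by $\tilde m_i$ its conditional density given $\F_i$. We claim that
\begin{equation}\label{eq ideal}
\|m_i-\tilde m_i\|_1\le4/j,\qquad\|m_i\|_p\le\|\tilde m_i\|_p\quad(1\le p\le\infty).
\end{equation}
Condition on $\F_i$ and $d$. In the first case, passing from $\tilde W_i$ to $W-U_0$ adds to $T$ the independent integer $\kappa+Z\in[0,D]$. Because of the uniform summand $b$, this moves the law of $T$ by at most $2D/B=2/j$ in $\ell^1$. In the second case it adds the independent integer $\kappa$ to $Z+T$, and (\ref{eq p shift}) gives the same bound. Adding $U_0$ costs another $2/j$, by (\ref{eq rho shift}). All these operations are convolutions, so they increase no $L^p$ norm. This proves (\ref{eq ideal}).

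Suppose that $r$ digits of $a$ are known. Then $d$ is uniform in the set of residues for which the $r$ lowest digits of $d-a \bmod Q$ are nonzero. These sets decrease with $r$, and they have $Q\vartheta^r$ elements. While $T$ is unknown, $c'$ is uniform among the $k$ remaining elements of $C'$. Hence
\[
\tilde m_i(\tilde W_i)=\frac{p'(Z')}{\ell Q\vartheta^rBk}\ \text{ if $T$ is unknown},\qquad
\tilde m_i(\tilde W_i)=\frac{p(Z)}{\ell Q\vartheta^r}\ \text{ if $T$ is known}.
\]
Given $\F_i$, the variable $\omega_i\tilde m_i(\tilde W_i)$ is therefore distributed as
\begin{itemize}
\item $Y_{j+1}$ in Stage 1, and in Stage 2 for $s\le J$;
\item $\vartheta^{s-J}Y_{j+1}$ for $J<s<J+L$;
\item $(BM\vartheta^L\tau'/\tau)Y_j$ for $s\ge J+L$, and in Stage 3.
\end{itemize}
All the factors are at most $1$, and $\|\tilde m_i\|_3^3=\E(\tilde m_i(\tilde W_i)^2\mid\F_i)$. So (c) follows from (\ref{eq Yj}) and (\ref{eq ideal}).

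For a given $s$, the event $J<s\le J+L$ has probability at most $L/R=1/j$. By (\ref{eq Yj}) and (\ref{eq L}), we get $\omega_i\tilde m_i(\tilde W_i)\Rightarrow Y$. By (\ref{eq ideal}), $m_i(\tilde W_i)/\tilde m_i(\tilde W_i)\to1$ in probability, and the conditional laws of $W$ and $\tilde W_i$ are $4/j$-close. This proves (b).

Finally, a step that does not reveal $T$ either leaves $\tilde m_i$ unchanged or conditions it on a set of mass at least $1-1/M$. Then $\|\tilde m_{i+1}-\tilde m_i\|_1\le2/M$. A given step reveals $T$ with probability at most $1/j$, so (a) follows from (\ref{eq ideal}).
\end{proof}

\subsection{Proof of Proposition \ref{prop blocks}}

We first place the filtration on the circle. The $\sigma$-algebra $\F_{N-1}$ is finite, and its atoms have rational probabilities. Choose an integer $V\ge(j\omega_0)^2$ such that $V\,\PP(A'\mid A)$ is an integer for all atoms $A\in\F_i$ and $A'\in\F_{i+1}$ with $i<N-1$. For $i<N$, let $\cP_i$ be the partition of $[0,1)$ into intervals of length $V^{-i}$. Let $\cP_N$ be the partition into points.

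For $i<N$, label the intervals of $\cP_i$ by atoms of $\F_i$, inductively, so that a proportion $\PP(A'\mid A)$ of the $V$ children of each interval labelled $A$ is labelled $A'$. The label of an interval of $\cP_{N-1}$ determines $X'-U_0$. On that interval, define $h_{j+1}(v)$ to be this value plus $\ell\{V^{N-1}v\}$, where $\{\cdot\}$ is the fractional part, and round down if $G=\Z$. Then the law of $h_{j+1}$ on an interval of $\cP_i$ is the conditional law of $X'$ given its label. In particular, $h_{j+1}$ is distributed as $X_{j+1}$.

For $j\ge2$ we may thus read Lemma \ref{lem filtration} on $\T^2$. There $W=h_j(u)+h_{j+1}(v)$, and $m_i=m_i^v$ is the mean of $\rho(\cdot-h_{j+1}(v'))$ over $v'$ in the element of $\cP_i$ containing $v$. With this notation,
\[
\Phi_{j,t}\gamma=\int\gamma(z)\,m^{v,t}(W+z)\,dz,\qquad m^{v,t}=\frac1t\int_0^tm_N^{v+s}\,ds .
\]

Given $t$, let $i$ be the least index in $\{0,\dots,N-1\}$ with $|t|V^i\ge\sqrt V$, or $i=N$ if there is none. Define $\sigma_j(t)=\omega_i$. If $i=N$, put $\bar m=m^{v,t}$. Otherwise let $\bar m$ be the mean of $m_i^{v\pm lV^{-i}}$ over the integers $0\le l<\lfloor|t|V^i\rfloor$, with the sign of $t$. This amounts to moving the endpoints of the arc from $v$ to $v+t$ by $O(V^{-i})$. In both cases $\bar m$ depends only on the element of $\cP_i$ containing $v$, and
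\[
\omega_i\|\bar m-m^{v,t}\|_1\lesssim\omega_0V^{-1/2}\le1/j .
\]
Since $\|\gamma\|_\infty\le1$, we may replace $\Phi_{j,t}\gamma$ by $\bar\Phi=\int\gamma(z)\bar m(W+z)\,dz$.

Let $i'=\max(i-2,0)$ and $|s|\le|t|$. By the minimality of $i$, the points $v$ and $v+s$ lie in the same element of $\cP_{i'}$ with probability at least $1-V^{-1/2}$. Now $\bar m$ is an average of such $m_i^{v+s}$, with weights independent of $v$. So Lemma \ref{lem filtration}(a) gives
\[
\E\|\bar m-m_i\|_1\le2\,\E\|m_i-m_{i'}\|_1+2V^{-1/2}\longrightarrow0 .
\]
Given $\cP_i$, the function $\bar m$ is known and $W$ has density $m_i$. For $|z|\le\ell$, it follows from (\ref{eq rho shift}) that
\[
\E\Big|\frac{\bar m(W+z)}{m_i(W)}-1\Big|\le\E\|\bar m(\cdot+z)-m_i\|_1\le\E\|\bar m-m_i\|_1+\frac2j .
\]
Hence $\bar\Phi/m_i(W)\to\eta$ in probability, and Lemma \ref{lem filtration}(b) proves (a). Part (b) follows from Lemma \ref{lem filtration}(c), because $\|\bar m\|_\infty\le\sup_v\|m_i^v\|_\infty$ and, by H\"older's inequality,
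\[
\E\,\bar m(W+z)^2=\E\int\bar m(w+z)^2m_i(w)\,dw\le\sup_v\|m_i^v\|_3^3 .
\]

This completes the proof for $G=\Z$. For $G=\R$, the functions $h_j$ are only piecewise affine. Replace each of them by a Fej\'er mean at $L^1$ distance at most $\delta_j$. This keeps them nonnegative and does not increase their suprema. Since $\gamma$ is $1$-Lipschitz and $|\Phi_{j,t}\gamma|\le1$, it changes $\Phi_{j,t}\gamma$ by at most $2(\delta_j+\delta_{j+1})^{1/2}$ in $L^2(\T^2)$.

The bound on the supremum needs a separate argument. The bound proved above remains valid when $W$ is replaced by any real number, so only the terms $h_j(u')$ and $h_{j+1}(v+s)$ matter. Restoring the old $h_j(u')$ costs $\delta_j$. If $i<N$, then $|t|\ge V^{-N}$, and restoring the old $h_{j+1}(v+s)$ costs at most $(1+V^N)\delta_{j+1}$. If $i=N$, the inner integral is already at most $\eta\|\rho\|_\infty=\eta\|m_N\|_\infty$.

Each $\delta_j$ appears only in the estimates for $j-1$ and $j$. We can thus choose the $\delta_j$ so that all these errors are $o(1/\sup\sigma_j)$.\qed

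\subsection{The frequencies}\label{sub frequencies}

Fix a decreasing sequence $\ep_j>0$ with $\ep_j(1+\sup\sigma_j)^2\le1/j$. Let $q_1=1$ and $n_0=1$. Given $q_1,\dots,q_j$, choose a continuant $q_j^*$, then an integer $n_j>n_{j-1}$, and then a continuant $q_{j+1}$, such that
\begin{enumerate}
\item[(F1)] $1+\Var H_j\le\ep_jq_j^*$ and $q_j^*(1+\Var h_{j+1})\le\ep_jn_j$;
\item[(F2)] $1+\sum_{i\le j}q_i\Var h_i\le\ep_{j+1}q_{j+1}$;
\item[(F3)] $n_j|\theta_{j+1}|\Var h_{j+1}\le4^{-j-1}\ep_j$.
\end{enumerate}
Every sufficiently large continuant is a valid choice for $q_{j+1}$. Since $\|\phi_j\|_1\le|\theta_j|\Var h_j\le4^{-j}$, the series (\ref{eq roof}) defines a function $\phi:\T\to G$ with $\|\phi\|_1<1$.

\section{Counting the number of returns}\label{sec counting}

Let $F$ be the cylinder flow with this roof function. Throughout the section, $j\ge2$ and
\[
n_j\le n<n_{j+1},\qquad t=n\theta_{j+1},\qquad a_n=n/\sigma_j(t).
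\]
By (F1) we have $a_n\ge j$, so $a_n\to\infty$. The terms $\phi_i$ with $i\ge j+2$ are negligible on the set
\[
\Lambda_j=\Big\{x\in\T:\ \sum_{k<n_{j+1}}\sum_{i\ge j+2}|\phi_i(x+k\al)|\le\ep_j\Big\}.
\]
By (F3) and Markov's inequality, its complement has measure at most $4^{-j}$. For a test function $\psi$, define
\[
\gamma_{x,y}(z)=\int_\T\psi\big(x',y+z+H_{j-1}(x')-H_{j-1}(x)\big)\,dx',\qquad f_{x,y}=\sigma_j(t)\,\Phi_{j,t}\gamma_{x,y}.
\]
Then $\int\gamma_{x,y}=\int\psi\,d\mu$. Since $\sup H_{j-1}=o(\ell_j)$, we have $\gamma_{x,y}\in\Gamma(\ell_j)$ for all $x$ when $y$ lies in a given bounded set and $j$ is large. So Proposition \ref{prop blocks} applies to $f_{x,y}$.

\begin{lemma}\label{lem count}
For $x\in\Lambda_j$ and $y\in G$,
\[
S_n\psi(x,y)/a_n=f_{x,y}(q_jx,q_{j+1}x)+O(1/j),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $z(s)=y-H_{j+1}(x)+h_{j+1}(q_{j+1}x+s)$. For $k<n$, the second coordinate of $F^k(x,y)$ is within $\ep_j$ of $z(k\theta_{j+1})+H_j(x+k\al)$. The variation of $z$ between $0$ and $t$ is at most $(1+|t|)\Var h_{j+1}$. This is at most $2\ep_jn/q_j^*$, by (F1), (F3) and $q_j^*\le n_j$. Apply Lemma \ref{lem time} with $H=H_j$ and $q=q_j^*$, and compare the resulting Riemann sum with its integral. We obtain
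\[
\frac1nS_n\psi(x,y)=\frac1t\int_0^t\Psi(z(s))\,ds+O(\ep_j).
\]
By Lemma \ref{lem space} with $q=q_j$ and by (F2), for every $z$ we have
\[
\Psi(z)=\iint\psi\big(x',z+H_{j-1}(x')+h_j(u')\big)\,dx'du'+O(\ep_j).
\]
Hence $S_n\psi(x,y)/n=\Phi_{j,t}\gamma_{x,y}(q_jx,q_{j+1}x)+O(\ep_j)$. Multiply by $\sigma_j(t)$.
\end{proof}

\begin{lemma}\label{lem decouple}
Let $\pi:\T\to\R$ be Lipschitz, and let $\chi:\R\to\R$ be either bounded and Lipschitz or equal to $s\mapsto s^2$. Uniformly in $y$ and $n$,
\[
\int\pi(x)\chi\big(f_{x,y}(q_jx,q_{j+1}x)\big)\,dx=\iiint\pi(x)\chi\big(f_{x,y}(u,v)\big)\,du\,dv\,dx+O(1/j).
\]
\end{lemma}

\begin{proof}
When $(x,u)$ is replaced by $(x',u')$, the integrand on the right changes by at most a constant times
\[
(1+\sup\sigma_j)^2\big(|x-x'|+|H_{j-1}(x)-H_{j-1}(x')|+|h_j(u)-h_j(u')|\big).
\]
Apply Lemma \ref{lem space} first with $q=q_{j+1}$ and then with $q=q_j$. By (F2), both errors are $O((1+\sup\sigma_j)^2\ep_j)$.
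\end{proof}

\section{Ergodicity and rational ergodicity}\label{sec ergodicity}

\subsection{The three properties}
We check properties (a)--(c) of Theorem \ref{thm 1} for $F$. Lemmas \ref{lem count} and \ref{lem decouple} and Proposition \ref{prop blocks}(a) give (\ref{eq limit law}) for every test function and every $P$ with compactly supported Lipschitz density. Lemma \ref{lem criterion} then proves (a).

For (b), let $A=\big(\bigcap_{j\ge2}\Lambda_j\big)\times([0,1)\cap G)$, which has positive measure. Take a test function $\psi\ge0$ with $\ind_A\lesssim\psi$. If $Y$ is bounded, then Lemma \ref{lem count} and Proposition \ref{prop blocks}(b) give $\|S_n\psi\|_{L^\infty(A)}\lesssim a_n$. If $Y\in L^2$, the same two results and Lemma \ref{lem decouple} with $\chi(s)=s^2$ give $\|S_n\psi\|_{L^2(A)}\lesssim a_n$. Now (b) follows from Lemma \ref{lem moments}.

For (c), note that almost every $x$ lies in $\Lambda_j$ for all large $j$. So for the same $\psi$ we get $\limsup S_n\psi/a_n\le\|Y\|_\infty\int\psi\,d\mu$ almost everywhere. Strict inequality on a set of positive measure would contradict (\ref{eq limit law}) for a suitable $P$ carried by that set. Hopf's theorem extends the equality to every nonzero $\psi\ge0$ in $L^1$.

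\subsection{Proof of Theorem \ref{thm 1}}
Let $G=\Z$. It remains to make the roof function bounded. We use the stationary queue of R. Loynes \cite{Lo}. If $f:\T\to\{0,1,2,\dots\}$ and $\int f<1$, then
\[
w(x)=\sup_{n\ge0}\sum_{k=1}^n\big(f(x-k\al)-1\big)
\]
is finite almost everywhere by Birkhoff's theorem, and $w(x+\al)=\max\{0,w(x)+f(x)-1\}$. Therefore
\[
f(x)+w(x)-w(x+\al)=\min\{1,w(x)+f(x)\}\in\{0,1\}.
\]
Since $\|\phi\|_1<1$, this applies to the positive and negative parts of $\phi$. So $\phi$ differs by a coboundary from a function with values in $\{-1,0,1\}$.\qed

\subsection{Proof of Theorem \ref{thm 2}(a)}
Let $G=\R$. The trigonometric polynomial $h_j$, of degree $d_j$ say, was fixed before $q_j$. With constants that depend on $h_j$ and $r$ but not on $q_j$,
\[
\|\phi_j\|_{C^r}\lesssim\frac{q_j^r}{q_j^+},\qquad\sup_{|\operatorname{Im}x|\le j}|\phi_j(x)|\lesssim\frac{e^{2\pi jd_jq_j}}{q_j^+}.
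\]
If $\al$ is flexible for $C^r$, there are arbitrarily large continuants $q_j$ with $\|\phi_j\|_{C^r}\le2^{-j}$. Using these in Subsection \ref{sub frequencies}, we get $\phi\in C^r$. If $\al$ is Liouville, we require $\|\phi_j\|_{C^j}\le2^{-j}$ instead. If $\beta=\infty$, we require $|\phi_j|\le2^{-j}$ on $|\operatorname{Im}x|\le j$, and then $\phi$ is entire.\qed

\section{The gaussian and trivial cases}\label{sec gaussian}

\subsection{A criterion for the gaussian law}
In this section the $h_j:\T\to\R$ are Lipschitz functions with zero mean, and we put
\[
b_j=\|h_j\|_2,\qquad s_j^2=b_1^2+\dots+b_j^2 .
\]
We will use the conditions
\begin{enumerate}
\item[(G1)] $\Lip h_j\lesssim1+b_j$;
\item[(G2)] $s_j\to\infty$ and $b_j/s_j\to0$.
\end{enumerate}

\begin{proposition}\label{prop gauss}
Let $\delta>0$, and let $q_1<q_2<\cdots$ be continuants with $q_j^+\ge q_j^{1+\delta}$. Under (G1) and (G2), the cylinder flow with roof function (\ref{eq roof}) is boundedly rationally ergodic and has limit law $\sqrt2e^{-\cN^2/2}$.
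\end{proposition}

\begin{proof}
By (G2), $s_{j+1}/s_j\to1$. So $s_j$ and $\Lip h_j$ are at most $e^{o(j)}$, while $q_j$ grows at least exponentially. In particular the series converges uniformly, and for some $c>0$
\begin{equation}\label{eq small}
\frac{1+\Var H_j}{q_{j+1}}\le\frac{1+\Var H_j}{q_j^+}\le e^{o(j)}q_j^{-\delta}\lesssim e^{-cj}.
\end{equation}
Let $\psi$ be a test function, and put $\Psi_j(z)=\int\psi(x,z+H_j(x))\,dx$.

\smallskip
\noindent{\bf Step 1.} We show that, uniformly in $z$,
\begin{equation}\label{eq llt}
\sqrt{2\pi}\,s_j\Psi_j(z)=e^{-z^2/2s_j^2}\int\psi\,d\mu+o(1).
\end{equation}
Let $i_0$ be the least index with $s_{i_0}^2\ge s_j$. Then $i_0\to\infty$ and $s_{i_0}^2/s_j\to1$. Use Lemma \ref{lem space} to replace $q_jx,q_{j-1}x,\dots,q_{i_0+1}x$, in this order, by independent uniform variables $u_i$. By (\ref{eq small}), the total error is $O(e^{-ci_0})$. This is $o(1/s_j)$, since $s_j\le s_{i_0}^2\le e^{o(i_0)}$. Hence
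\[
\Psi_j(z)=\int\E\,\psi\big(x,z+H_{i_0}(x)+\Sigma_j\big)\,dx+o(1/s_j),\qquad\Sigma_j=\sum_{i_0<i\le j}h_i(u_i).
\]
Lemma \ref{lem space} also bounds $|\int H_{i-1}(x)h_i(q_ix)\,dx|$ by $\|h_i\|_\infty\Var H_{i-1}/q_i$, which is summable. So $\|H_{i_0}\|_2^2=s_{i_0}^2+O(1)=o(s_j^2)$. Now apply Lemma \ref{lem walk} to each $\psi(x,\cdot)$ and integrate in $x$. The convergence is dominated, by the same lemma applied to a common majorant. This proves (\ref{eq llt}). The same replacement shows that $H_j/s_j\Rightarrow\cN$ under every probability on $\T$ with Lipschitz density.

\smallskip
\noindent{\bf Step 2.} For $q_{j+1}^{1+\delta/2}\le n<q_{j+2}^{1+\delta/2}$, put $a_n=n/(2\sqrt\pi s_j)$. The second coordinate of $F^k(x,y)$ is $z_k+H_j(x+k\al)$, where
\[
z_k=y-H_j(x)+\sum_{i>j}\big[h_i(q_ix+k\theta_i)-h_i(q_ix)\big].
\]
We have $q_j^+/n\le q_{j+1}^{-\delta/2}$ and $q_j^+|z_{k+1}-z_k|\le\sum_{i>j}q_i^{-\delta}\Lip h_i$. Together with (\ref{eq small}), this shows that the error in Lemma \ref{lem time}, with $H=H_j$ and $q=q_j^+$, is exponentially small in $j$. Moreover, for $k\le n$,
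\[
|z_k-y+H_j(x)|\le\Lip h_{j+1}+\sum_{i\ge j+2}q_i^{-\delta/2}\Lip h_i=o(s_j).
\]
So (\ref{eq llt}) gives, uniformly on $\T\times\R$,
\[
\frac{S_n\psi(x,y)}{a_n}=\sqrt2\,e^{-(y-H_j(x))^2/2s_j^2}\int\psi\,d\mu+o(1).
\]
The proposition follows from Lemmas \ref{lem criterion} and \ref{lem moments}.
\end{proof}

\subsection{Reduction to dilated coboundaries}\label{sub reduction}
From now on $\al$ is not flexible for $\cC$, and $\phi\in\cC$ has zero mean. Recall that $\phi$ is a coboundary if $\sum_{k\ne0}|\hat\phi(k)|^2/\|k\al\|^2<\infty$.

If $r$ is an integer and $q^+\lesssim q^r$, then (\ref{eq cf}) gives $1/\|k\al\|\lesssim|k|^r$, so the series converges for $\phi\in C^r$. This also covers $C^\infty$. If $\beta=0$, then $1/\|k\al\|=e^{o(|k|)}$, and the series converges for analytic $\phi$. These cases of Theorem \ref{thm 2}(c) are thus proved. Two situations remain, and in each we fix parameters $\delta$ and $d$.
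\begin{itemize}
\item $\cC=C^r$, where $r>1$ is not an integer and $q^+\lesssim q^r$. Take $0<\delta<r-1$ and $d=\infty$.
\item $\cC=C^\omega$ and $0<\beta<\infty$. Choose $\ep>0$ with $|\hat\phi(k)|\lesssim e^{-2\ep|k|}$, and take $\delta=1$ and $d=(\beta+1)/\ep$.
\end{itemize}
Let $q_1<q_2<\cdots$ be the continuants $q\ge2$ with $q^+\ge q^{1+\delta}$, and put
\[
h_j(u)=\sum_{\substack{0<|m|\le d\\|m|q_j<q_j^+}}\frac{\hat\phi(mq_j)}{e(m\theta_j)-1}\,e(mu).
\]
In this range $|m\theta_j|\le1/2$, so
\begin{equation}\label{eq lip}
\Lip h_j\lesssim q_j^+\sum_{m\ne0}|\hat\phi(mq_j)|.
\end{equation}

The corresponding functions $\phi_j$ are disjoint parts of the Fourier series of $\phi$. We claim that $\phi-\sum\phi_j$ is a coboundary. Indeed, $\sum|k|^{2+2\delta}|\hat\phi(k)|^2<\infty$, and Lemma \ref{lem cf} takes care of the frequencies that are not of the form $k=mq_j$ with $|k|<q_j^+$. In the analytic case there remain those of this form with $|m|>d$. For them, $1/\|k\al\|\le2q_j^+\lesssim e^{(\beta+1)q_j}\le e^{\ep|k|}$, which suffices.

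We may therefore assume that $\phi=\sum\phi_j$. If $\sum b_j^2<\infty$, then the orthogonal series $\sum h_j(q_jx)$ converges in $L^2$, and $\phi$ is a coboundary. So if $F$ is ergodic, there are infinitely many $q_j$ and $s_j\to\infty$.

\subsection{The class $C^r$}
Since $|\hat\phi(k)|\lesssim|k|^{-r}$ and $r>1$, the bound (\ref{eq lip}) gives
\[
b_j\le\Lip h_j\lesssim q_j^+/q_j^r\lesssim1 .
\]
If $(q^+/q^r)\in\ell^2$, then $s_j$ is bounded and $F$ is not ergodic. This completes the proof of Theorem \ref{thm 2}(c). In general, if $F$ is ergodic, then (G1) and (G2) hold and Proposition \ref{prop gauss} applies.

Finally, suppose that $(q^+/q^r)\notin\ell^2$. The continuants other than the $q_j$ contribute a convergent series, because $1+\delta<r$. So $\sum(q_j^+/q_j^r)^2=\infty$. The lacunary series $\phi(x)=\sum q_j^{-r}\cos2\pi q_jx$ is of class $C^r$, since $r\notin\Z$, and for it $b_j$ is comparable to $q_j^+/q_j^r$. Proposition \ref{prop gauss} applies to this function. This proves Theorem \ref{thm 2}(b) for $C^r$.

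\subsection{The class $C^\omega$}
For existence, apply Proposition \ref{prop gauss} with $h_j(u)=\cos2\pi u$ to a sequence of continuants satisfying $q^+\ge\max\{q^2,e^{\beta q/2}\}$. The roof function is analytic, since its Fourier coefficients decay exponentially.

For uniqueness, return to Subsection \ref{sub reduction}. The $h_j$ have bounded degree, so $\Lip h_j\lesssim b_j$ and (G1) holds. By Proposition \ref{prop gauss} and convergence of types, the next lemma finishes the proof of Theorem \ref{thm 2}.

\begin{lemma}\label{lem lindeberg}
If $F$ has a limit law, then $b_j/s_j\to0$.
\end{lemma}

\begin{proof}
Suppose not. We pass to a subsequence, to which all limits below refer, such that
\begin{itemize}
\item $h_j/s_j$ converges to a nonconstant trigonometric polynomial $g$;
\item $H_{j-1}/s_j$, whose $L^2$ norm is at most $1$, converges in distribution to a variable $\zeta$;
\item $\theta_j$ has constant sign.
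\end{itemize}
We take $\theta_j>0$, the other case being symmetric.

\smallskip
\noindent{\bf Step 1: the limiting model.}
Let $v$ be uniform in $\T$ and independent of $\zeta$, and let $W=\zeta+g(v)$. For a bounded interval $I\subset\R$, let $m_I$ be the density of the measure $\int_I\PP(\zeta+g(s)\in\cdot\,)\,ds$. Then $m=m_{[0,1]}$ is the density of $W$. Define $m_I^j$ in the same way from $H_{j-1}/s_j$ and $h_j/s_j$. The function $g$ has finitely many critical points and $h_j/s_j\to g$ in $C^1$. So the images of the Lebesgue measure of $I$ under $h_j/s_j$ converge in total variation, and consequently $m_I^j\to m_I$ in $L^1$.

Let $v'$ be a copy of $v$ that is conditionally independent of $v$ given $W$. Thus $\PP(v'\in I\mid v,W)=m_I(W)/m(W)$ for every arc $I$. Put $\Delta=v'-v\in\T$.

We claim that \emph{the law of $\Delta$ has infinite support}. Arbitrarily near a maximum of $g$, and on opposite sides of it, there are closed arcs $I,I'$ without critical points such that $g(I)=g(I')$. The functions $m_I$ and $m_{I'}$ are then comparable, so $\PP(v\in I,v'\in I')>0$. Hence the support contains nonzero points arbitrarily close to $0$.

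\smallskip
\noindent{\bf Step 2: the number of returns.}
By (\ref{eq lip}), $\Lip h_i\lesssim q_i^+e^{-2\ep q_i}$ for all $i$. Also $\|\phi_i\|_\infty\lesssim e^{-2\ep q_i}$ and $q_i^+\le q_{i+1}$, and $s_j$ is comparable to $\Lip h_j$ along our subsequence. It follows that
\begin{equation}\label{eq three}
\frac{\Lip H_{j-1}}{q_j}\to0,\qquad q_j\theta_js_j\to0,\qquad\frac1{\theta_j}\sum_{i>j}\|\phi_i\|_\infty\to0 .
\end{equation}
Let $\psi(x,z)=\gamma(z)$, where $\gamma\ge0$ is Lipschitz with compact support and $\int\gamma=1$. Take $(x,y)$ uniform in $\T\times[0,1]$, and put
\[
v=q_jx,\qquad N_j(t)=s_j\theta_j\,S_{\lfloor t/\theta_j\rfloor}\psi(x,y).
\]
Cut the Birkhoff sum into blocks of $q_j$ terms. In one block, the points $x+k\al$ are within $1/q_j$ of the $q_j$ distinct points of a coset of $\frac1{q_j}\Z$. By (\ref{eq three}), $H_{j-1}$ varies by $o(1)$ at that scale and $h_j(v+k\theta_j)$ varies by $o(1)$ along the block. The incomplete block and the terms $\phi_i$ with $i>j$ are negligible for the same reason. So for fixed $t$, with uniform error terms,
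\[
N_j(t)=s_j\int_0^t\!\int_\T\gamma\big(y+H_{j-1}(x')+h_j(v+s)-H_j(x)+o(1)\big)\,dx'ds+o(1).
\]
Choose $\tilde x$ uniformly in the interval $[l/q_j,(l+1)/q_j)$ containing $x$. Then $\tilde x$ is uniform in $\T$ and independent of $v$. The variable $W_j=(H_{j-1}(\tilde x)+h_j(v))/s_j$ has density $m^j_{[0,1]}$, and $H_j(x)=s_jW_j+o(1)$. Hence, for a constant $K$,
\begin{equation}\label{eq Nj}
N_j(t)=\int_{-K}^K\big(\gamma(y+z)+o(1)\big)\,m^j_{[v,v+t]}(W_j+z/s_j)\,dz+o(1).
\end{equation}

We have $(v,W_j)\Rightarrow(v,W)$, and the densities of $W_j$ converge in $L^1$. For a fixed interval $I$, it follows that
\[
\int_{-K}^K|m^j_I(W_j+z/s_j)-m_I(W_j)|\,dz\to0\quad\text{in probability}.
\]
By Lusin's theorem, also $m_I(W_j)\Rightarrow m_I(W)$, jointly with $(v,W_j)$ and for finitely many $I$. Since $m^j_{[v,v+1]}=m^j_{[0,1]}$, formula (\ref{eq Nj}) gives
\[
N_j(1)\Rightarrow m(W),\qquad N_j(k+t)-kN_j(1)-N_j(t)\to0\ \text{ in probability}
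\]
for every integer $k\ge1$. Next, let $E\subset(0,1)$ be a countable dense set containing no atom of $\Delta$. For $t'<t$ in $E$, approximate $[v+t',v+t]$ from inside and outside by intervals with endpoints in a fine grid. This gives
\[
N_j(t)-N_j(t')\Rightarrow m(W)\,\PP(t'<\Delta<t\mid v,W),
\]
jointly with the previous limits. Pass to a further subsequence along which $(v,W_j)$, $N_j(1)$ and all $N_j(t)$, $t\in E$, converge jointly. We obtain variables $\xi_t\in[0,1]$ such that
\begin{equation}\label{eq xi}
N_j(k+t)\Rightarrow(k+\xi_t)\,m(W),\qquad\xi_t-\xi_{t'}=\PP(t'<\Delta<t\mid v,W).
\end{equation}

\smallskip
\noindent{\bf Step 3: the contradiction.}
Fix $t\in E$ and let $X=\log m(W)$. Since $F$ has a limit law, convergence of types provides constants $c_k$ such that
\[
X+\log(1+\xi_t/k)-c_k\quad\text{has the same law as }X .
\]
A bounded difference of two identically distributed variables has zero mean, as one sees by truncating both. So $c_k=\E\log(1+\xi_t/k)$. Test the identity of laws against $f\in C_c^2(\R)$, and expand to first order in $1/k$. We get $\E[f'(X)(\xi_t-\E\xi_t)]=0$ for all such $f$, that is,
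\begin{equation}\label{eq mean}
\E(\xi_t\mid X)=\E\xi_t .
\end{equation}
By (\ref{eq xi}), $\Delta$ is therefore independent of $m(W)$.

Suppose that $m(W)$ is unbounded. For a closed arc $I$ without critical points of $g$, the function $m_I$ is bounded. So, conditionally on $m(W)$ being large, both $v$ and $v'$ are close to critical points with high probability. By independence, $\Delta$ is then almost surely a difference of two critical points. This contradicts Step 1.

Thus $m(W)$ is bounded. Exponentiating the identity of laws for $k=1$, taking expectations and using (\ref{eq mean}), we get $c_1=\log(1+\E\xi_t)$. This is equality in Jensen's inequality, so $\xi_t$ is constant. By (\ref{eq xi}), $\Delta$ is independent of $(v,W)$.

Let $\nu$ be the law of $\Delta$. The conditional law of $v'$ given $(v,W)$ is $\nu$ translated by $v$, and it depends on $W$ only. By symmetry, it is also $\nu$ translated by $v'$. So $\nu$ is invariant under translation by every point of its infinite support, and it is Lebesgue measure. Then $v$ is independent of $W$. But $\E(W\mid v)=\E\zeta+g(v)$ is not constant, a contradiction.
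\end{proof}

\section{Final comments}

\noindent{\bf 1.} Suppose that $0<\beta<\infty$. Proposition \ref{prop gauss} and Lemma \ref{lem lindeberg} show that an analytic cylinder flow whose roof function has zero mean has a limit law exactly when (G2) holds. This condition involves only $\al$ and the moduli of the Fourier coefficients of $\phi$.

\smallskip
\noindent{\bf 2.} Our construction prescribes $Y$, but not the normalizing sequence. We do not know which pairs $(Y,(a_n))$ occur for cylinder flows.

\smallskip
\noindent{\bf 3.} For badly approximable $\al$, Theorem \ref{thm 2} gives the weak law of large numbers in $C^r$ for each $r<1$ and excludes it in $C^1$. We do not know whether it can hold for such $\al$ with a roof function of bounded variation.

\appendix

\section{Random walks}

The following local limit theorem is proved by the classical Fourier method \cite[Chapter 10]{Br}. We include the proof because the steps are neither identically distributed nor uniformly bounded.

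\begin{lemma}\label{lem walk}
Assume (G1) and (G2). Let $i_0$ be the least index with $s_{i_0}^2\ge s_j$, and let $\Sigma_j=\sum_{i_0<i\le j}h_i(u_i)$, where the $u_i$ are independent and uniform in $\T$. Then $\Sigma_j/s_j\Rightarrow\cN$, and for every $f\in C_c(\R)$
\[
\sup_z\Big|\sqrt{2\pi}\,s_j\,\E f(z+\Sigma_j)-e^{-z^2/2s_j^2}\int f\Big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We have $\max_{i\le j}\|h_i\|_\infty=o(s_j)$ and $s_{i_0}^2/s_j\to1$, so the first assertion is Lindeberg's theorem.

Fix $\Xi>0$. We claim that there is $c>0$ such that
\begin{equation}\label{eq char}
|\E e^{\ii\xi h_i(u_i)}|\le\exp\big(-c\min\{\xi^2b_i^2,1\}\big)\quad\text{for all $i$ and all }|\xi|\le\Xi .
\end{equation}
Put $g=\xi h_i$, and let $\lambda$ be the length of its range. Then
\[
1-|\E e^{\ii g}|^2=\iint\big[1-\cos(g(u)-g(u'))\big]\,du\,du'.
\]
If $\lambda\le\pi$, this is at least $4\xi^2b_i^2/\pi^2$. If $\lambda>\pi$, then (G1) gives $\Lip g\lesssim\lambda$. For each $u'$, at least a third of the range consists of points $w$ with $\cos(w-g(u'))\le1/2$. Their preimage has measure at least $\lambda/(3\Lip g)$, so the double integral is bounded below. This proves (\ref{eq char}).

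Next we show that, for large $j$,
\begin{equation}\label{eq dom}
|\E e^{\ii\xi\Sigma_j}|\lesssim(1+\xi^2s_j^2)^{-1}\quad\text{for }|\xi|\le\Xi .
\end{equation}
We may assume that $\xi^2s_j^2\ge2/c$. Let $i_1\ge i_0$ be the least index with $\xi^2s_{i_1}^2\ge2/c$. For $i>i_1$ and large $j$, (G2) gives
\[
c\min\{\xi^2b_i^2,1\}\ge2b_i^2/s_{i-1}^2\ge2\log(s_i^2/s_{i-1}^2).
\]
Therefore $|\E e^{\ii\xi\Sigma_j}|\le(s_{i_1}/s_j)^4$. If $i_1=i_0$, this is $O(s_j^{-2})$. Otherwise $\xi^2s_{i_1}^2\le4/c$, and it is $O((\xi s_j)^{-4})$. Both bounds imply (\ref{eq dom}).

Let $f$ be continuous and integrable, with $\hat f$ compactly supported. Write $\E f(z+\Sigma_j)$ by Fourier inversion and rescale $\xi$ by $1/s_j$. The conclusion for $f$ then follows from the first assertion, (\ref{eq dom}) and dominated convergence. Every real function in $C_c(\R)$ lies between two such functions whose integrals are arbitrarily close, and this finishes the proof.
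\end{proof}

\section{A fact on continued fractions}

\begin{lemma}\label{lem cf}
Let $\delta>0$, and let $(q_j)$ be the continuants $q\ge2$ with $q^+\ge q^{1+\delta}$. If $k\ne0$ is not of the form $mq_j$ with $|k|<q_j^+$, then $1/\|k\al\|\lesssim|k|^{1+\delta}$.
\end{lemma}

\begin{proof}
We may assume that $|k\al-l|<1/(2|k|)$ for some integer $l$. By Legendre's theorem \cite[Theorem 19]{Kh}, $l/k$ is then a convergent of $\al$. So $k=mq$ for a continuant $q$, and $\|k\al\|\ge|m|/(2q^+)$ by (\ref{eq cf}). Comparing the two bounds gives $|k|<q^+$, so $q$ is not one of the $q_j$. Hence $q=1$ or $q^+<q^{1+\delta}$. In both cases $1/\|k\al\|\le2q^+\lesssim|k|^{1+\delta}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aa79}
{\bf J. Aaronson}, {\it Rational ergodicity, bounded rational ergodicity and some continuous measures on the circle}, Israel J. Math. {\bf 33} (1979), 181--197.

\bibitem{Aa}
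{\bf J. Aaronson}, {\it An introduction to infinite ergodic theory}, Mathematical Surveys and Monographs {\bf 50}, American Mathematical Society (1997).

\bibitem{ABC}
{\bf J. Aaronson, M. Bromberg and N. Chandgotia}, {\it Rational ergodicity of step function skew products}, J. Mod. Dyn. {\bf 13} (2018); arXiv:1703.09003.

\bibitem{ABN}
{\bf J. Aaronson, M. Bromberg and H. Nakada}, {\it Discrepancy skew products and affine random walks}, Israel J. Math. {\bf 221} (2017); arXiv:1603.07233.

\bibitem{AK}
{\bf J. Aaronson and M. Keane}, {\it The visits to zero of some deterministic random walks}, Proc. London Math. Soc. {\bf 44} (1982), 535--553.

\bibitem{ALV}
{\bf J. Aaronson, M. Lema\'nczyk and D. Voln\'y}, {\it A salad of cocycles}, arXiv:math/0408166; shorter version in Fund. Math. {\bf 157} (1998), 99--119.

\bibitem{AW}
{\bf J. Aaronson and B. Weiss}, {\it Distributional limits of positive, ergodic stationary processes and infinite ergodic transformations}, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 54} (2018), no. 2; arXiv:1604.03218.

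\bibitem{ADDS}
{\bf A. Avila, D. Dolgopyat, E. Duryev and O. Sarig}, {\it The visits to zero of a random walk driven by an irrational rotation}, Israel J. Math. {\bf 207} (2015), 653--717.

\bibitem{BM}
{\bf L. Baggett and K. Merrill}, {\it Smooth cocycles for an irrational rotation}, Israel J. Math. {\bf 79} (1992), 281--288.

\bibitem{Br}
{\bf L. Breiman}, {\it Probability}, Addison-Wesley (1968).

\bibitem{CLP}
{\bf P. Cirilo, Y. Lima and E. Pujals}, {\it Law of large numbers for certain cylinder flows}, Ergodic Theory Dynam. Systems {\bf 34} (2014); arXiv:1108.3519.

\bibitem{He}
{\bf M. Herman}, {\it Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES {\bf 49} (1979), 5--234.

\bibitem{Kh}
{\bf A. Khinchin}, {\it Continued fractions}, Noordhoff, Groningen (1963).

\bibitem{KV}
{\bf Z. Kosloff and D. Voln\'y}, {\it Local limit theorem in deterministic systems}, arXiv:1905.05164.

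\bibitem{LV}
{\bf P. Liardet and D. Voln\'y}, {\it Sums of continuous and differentiable functions in dynamical systems}, Israel J. Math. {\bf 98} (1997), 29--60.

\bibitem{Lo}
{\bf R. Loynes}, {\it The stability of a queue with non-independent inter-arrival and service times}, Proc. Cambridge Philos. Soc. {\bf 58} (1962), 497--520.

\bibitem{Vo95}
{\bf D. Voln\'y}, {\it Constructions of smooth and analytic cocycles over irrational circle rotations}, Comment. Math. Univ. Carolin. {\bf 36} (1995), 745--764.

\bibitem{Vo03}
{\bf D. Voln\'y}, {\it Completely squashable smooth ergodic cocycles over irrational rotations}, Topol. Methods Nonlinear Anal. {\bf 22} (2003), 331--344.

\end{thebibliography}

\end{document}
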